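\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\NN}{\mathcal N}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\g}{\mathfrak g}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title{Barycentric Subdivision and Dense Shapes in Dimensions Five and Six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
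Repeated barycentric subdivision of an $n$-dimensional simplex is conjectured to produce simplices that approximate every shape. This was proved for $n=2$ by B\'ar\'any, Beardon, and Carne and for $n=3,4$ by Schwartz. We prove it for $n=5$ and $n=6$. The main step is a criterion for a semigroup of rational matrices to be dense, which compares the entropy of a random product with its Lyapunov exponents. For barycentric subdivision, we bound the exponents by averaging over the symmetric group, and we bound the entropy $p$-adically. No computer search is involved.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Barycentric Subdivision}
Which shapes appear when a simplex is cut up over and over again? Let $\Delta$ be an $n$-simplex with vertices $v_1,\ldots,v_N$, where $N=n+1$. Its \emph{barycentric subdivision} has one simplex for each permutation $\pi\in\Sym_N$, with vertices
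\[\frac{v_{\pi(1)}+\cdots+v_{\pi(k)}}{k}\qquad(1\leq k\leq N).\]
Subdivide each of these simplices in turn, and continue forever. We call the resulting $n$-simplices the \emph{descendants} of $\Delta$. A \emph{shape} is a similarity class of $n$-simplices.

B\'ar\'any, Beardon, and Carne \cite{BBC} showed that the descendants of a triangle have a dense set of shapes, even though most of them are nearly flat. Schwartz proved density for tetrahedra \cite{Sch03} and, with computer assistance, for $4$-simplices \cite{Sch07}. The conjecture that density holds in every dimension is discussed in those articles. To our knowledge, no case with $n\geq5$ was previously known.

The problem can be restated in terms of matrices. Let $V_N=\{x\in\R^N:\sum_kx_k=0\}$, and define linear maps preserving $V_N$ by
\[Be_k=\frac{e_1+\cdots+e_k}{k}\qquad\text{and}\qquad P_\pi e_k=e_{\pi(k)}.\]
Up to translation, $\Delta$ is described by the isomorphism $T\colon V_N\to\R^n$ with $Tx=\sum_kx_kv_k$. Its descendants correspond to the maps $Tw$, where $w$ ranges over the semigroup $\Sigma_N$ generated by the matrices $P_\pi B$.

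\subsection{Main Results}

\begin{theorem}\label{thm:main}
Let $n\in\{5,6\}$ and $N=n+1$. Then $\Sigma_N$ is dense in $\PGL(V_N)$. Consequently, the shapes of the descendants of any $n$-simplex are dense in the space of all shapes.
\end{theorem}

We deduce this from a statement that holds for every $n\geq3$. For $1\leq i<n$, a matrix in $\mathrm{GL}_n(\R)$ is an \emph{$i$-rotation} if its eigenvalues can be listed as $z_1,\ldots,z_n$ so that the following hold: $z_{i+1}=\overline{z_i}$, the ratio $z_i/z_{i+1}$ is not a root of unity, and the other eigenvalues are real with
\[z_j>|z_i|\quad(j<i),\qquad 0<z_j<|z_i|\quad(j>i+1).\]
For a prime $p$, give the projective space over $\Q_p$ the ultrametric $\norm{x\wedge y}_p/(\norm x_p\norm y_p)$. A finite set $\A\subseteq\mathrm{GL}_n(\Q)$, generating a monoid $\Sigma$, is \emph{admissible} if
\begin{itemize}
\item[(A1)] $\Sigma$ is Zariski dense in $\PGL_n$;
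\item[(A2)] $\Sigma$ contains an $i$-rotation for each $1\leq i<n$;
\item[(A3)] for some prime $p$, there is a nonempty set $\Omega\subseteq\mathrm P(\Q_p^n)$ that every element of $\A$ maps into itself, multiplying all distances by $1/p$.
\end{itemize}
Two words $w,w'\in\A^m$ are in the same \emph{class} if $w\Omega\cup w'\Omega$ has diameter at most $p^{-m}$. This is an equivalence relation. For a probability measure $\mu$ on $\A^m$, let $\lambda_1\geq\cdots\geq\lambda_n$ be the Lyapunov exponents of a product of independent words with law $\mu$, and put
\[h(\mu)=-\frac1m\log\max_{\text{classes }\mathcal C}\mu(\mathcal C),\qquad \Lambda(\mu)=\frac1m\sum_{i<j}(\lambda_i-\lambda_j).\]

\begin{theorem}\label{thm:criterion}
Let $\A$ be admissible. If $h(\mu)>\Lambda(\mu)$ for some $m$ and some probability measure $\mu$ on $\A^m$, then the closure of $\Sigma$ in $\PGL_n(\R)$ is a group containing the identity component.
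\end{theorem}

The difficulty is that we have no inverses and typical long products degenerate. We join two long random products by a power of an $i$-rotation and keep the pairs that partially cancel. In effect, this averages the Lyapunov vector with its reflection in the $i$-th wall of the Weyl chamber. We show that the loss of entropy is at most half the guaranteed decrease in $\Lambda$. Repeating the operation therefore drives $\Lambda$ to $0$ while some entropy remains.

\subsection{Related Previous Work}
Random barycentric subdivision of triangles is studied in \cite{BBC,DM}. Comparing entropy with Lyapunov exponents is central to the dimension theory of stationary measures \cite{Hoc,HS,LPZ}; for absolute continuity in $\mathrm{PSL}_2(\R)$, see \cite{AC}. Our Proposition~\ref{prop:full} belongs to this theory. Its proof combines Hochman's use of entropy at fine scales \cite{Hoc} with a version of the exponential drift of Benoist and Quint \cite{BQ11}. Regularity of every projection of a fractal measure, which we need in Lemma~\ref{lem:projection}, is established in other settings in \cite{ARW,JS}.

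Flag manifolds were used to study semigroups with nonempty interior by San Martin and Tonelli \cite{ST}. Section~\ref{sec:density} follows a product theorem with a mixing inequality, as in the method of Bourgain and Gamburd \cite{BG}. In Lemma~\ref{lem:schur}, Schur's lemma shows that a quadratic form invariant under a Weyl group is scalar; Defant, Jiradilok, and Mossel \cite{DJM} apply this technique to the covariance of random billiard walks.

\subsection{Outline}
Section~\ref{sec:prelim} lists the results that we quote. Section~\ref{sec:full} proves that the relevant stationary measures have full dimension, and Section~\ref{sec:cancel} uses this to produce cancellation. Theorem~\ref{thm:criterion} is proved in Section~\ref{sec:density}, and Theorem~\ref{thm:main} is proved in Section~\ref{sec:explicit}. Section~\ref{sec:end} discusses what is left open.

\section{Preliminaries}\label{sec:prelim}

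\subsection{Notation}
Let $G=\PGL_n(\R)$, with Lie algebra $\g$ of dimension $D=n^2-1$. Until Section~\ref{sec:explicit}, elements of $G$ are represented by matrices of determinant $\pm1$. Fix a left-invariant Riemannian metric $d$ on $G$. Right translation by $g$ has Lipschitz constant $O(\norm g^n)$. We write $\mathcal B(r)$ for the ball of radius $r$ around $1$, and $\NN(A,r)$ for the least number of balls of radius $r$ that cover $A$.

Let $\F$ be the manifold of complete flags $\xi=(\xi_1\subset\cdots\subset\xi_{n-1})$ in $\R^n$, and let $\sigma$ be its rotation-invariant probability measure. Put $\xi_0=0$ and $\xi_n=\R^n$. We also regard $\xi_j$ as a unit vector in $\wedge^j\R^n$, defined up to sign. Entropy and mutual information are denoted by $H$ and $I$. The positive constants $c$ and $C$ may change from line to line.

\subsection{Random Matrix Products}
Let $\mu$ be a finitely supported probability measure on $G$. Let $g_1,g_2,\ldots$ be independent with law $\mu$, and put $w_k=g_1\cdots g_k$. The law of $g_1^{-1}$ is denoted by $\check\mu$. We have
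\begin{equation}\label{eq:omega}
\omega_j:=\lambda_1+\cdots+\lambda_j=\inf_k\frac1k\EE\log\norm{\wedge^jw_k},\qquad\sum_{i<j}(\lambda_i-\lambda_j)=2\sum_{j=1}^{n-1}\omega_j.
\end{equation}

Suppose the support of $\mu$ generates a Zariski dense group. The following facts are standard; see \cite{BL,BQ}. The exponents are distinct, and there is a unique stationary measure $\nu$ on $\F$. There is a random flag $\xi$ with law $\nu$ such that, for every $k$, the flag $w_k^{-1}\xi$ has law $\nu$ and is independent of $g_1,\ldots,g_k$. Moreover:
\begin{itemize}
\item[(F1)] (Oseledets) Let $o_\xi$ be an orthogonal matrix taking the standard flag to $\xi$, and let $e^{k\lambda}=\mathrm{diag}(e^{k\lambda_j})$. Then $\EE\log\norm{e^{-k\lambda}o_\xi^{-1}w_k}=o(k)$.
\item[(F2)] For each $\epsilon>0$, there is $c>0$ such that the following holds with probability $1-O(e^{-ck})$, uniformly in $\zeta\in\F$. For every $j$, the $j$-th singular value of $w_k$ is within a factor $e^{\epsilon k}$ of $e^{k\lambda_j}$, and $w_k\zeta_j$ is within $e^{-(\lambda_j-\lambda_{j+1}-\epsilon)k}$ of the span of the top $j$ left singular vectors of $w_k$.
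\item[(F3)] Uniformly in $\zeta,\eta\in\F$, we have $\PP[\,|(w_k\zeta)_j\wedge\eta_{n-j}|\leq r\,]\leq C(r^c+e^{-ck})$ and $\PP[\,|\xi_j\wedge\eta_{n-j}|\leq r\,]\leq Cr^c$.
\item[(F4)] For each nonzero $X\in\g$, almost surely $\inf_k\norm{\Ad(w_k^{-1})X}/\norm{\Ad(w_k^{-1})}>0$.
\end{itemize}
We also use the fact that a Zariski dense subsemigroup of $G$ contains an element whose eigenvalues have distinct moduli \cite{BQ}.

\begin{lemma}\label{lem:classes}
Let $\A$ be admissible. Let $w$ and $v$ be independent random words of fixed lengths whose laws give mass at most $\alpha$ and $\beta$, respectively, to each class. Then the law of $wv$ gives mass at most $\alpha\beta$ to each class. In particular, if $\mu$ is a measure on $\A^m$, then the random element $w_k\in G$ takes each value with probability at most $e^{-kmh(\mu)}$.
\end{lemma}
\begin{proof}
By (A3), the class of $wv$ determines the class of $w$. Together with $w$ itself, it determines the class of $v$. Words of the same length that are equal in $G$ are in the same class.
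\end{proof}

By \eqref{eq:omega}, $\Lambda$ is upper semicontinuous on the measures on $\A^m$, while $h$ is continuous. We can therefore give $\mu$ full support in $\A^m$ at the cost of an arbitrarily small increase in $\Lambda$ and decrease in $h$. Its support then generates a Zariski dense group, by (A1) and the Zariski connectedness of $\PGL_n$. We will do this without further comment.

\subsection{Products of Sets}
We quote two theorems on simple Lie groups, specialized to the identity component $G^\circ$ of $G$.

\begin{theorem}[Product theorem of de Saxc\'e \cite{Sax}]\label{thm:product}
There is a neighborhood $U$ of $1$ with the following property. For $\kappa>0$ and $0<s<D$, there is $\epsilon>0$ such that, for all small $\delta$, every $A\subseteq U$ with
\[\NN(A,\delta)\leq\delta^{-s},\qquad\NN(A,r)\geq\delta^\epsilon r^{-\kappa}\ \ (r\geq\delta),\qquad\NN(AAA,\delta)\leq\delta^{-\epsilon}\NN(A,\delta)\]
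lies within $\delta^\epsilon$ of a proper closed connected subgroup of $G^\circ$.
\end{theorem}

\begin{theorem}[Mixing inequality of Boutonnet, Ioana, and Salehi Golsefidy \cite{BIS}]\label{thm:mixing}
Fix a bounded subset of $G^\circ$, and let $\chi_r$ be the uniform probability density on $\mathcal B(r)$. There are $c,C>0$ such that
\[\norm{f*F}_2\leq C\bigl(\norm{\chi_r*F}_2+r\bigr)^c\]
for all $r\in(0,1)$ and all $f,F$ of $L^2$-norm $1$ supported in the fixed set.
\end{theorem}

\section{Full Dimension}\label{sec:full}

Throughout this section, $\mu$ is a finitely supported measure on $\PGL_n(\Q)$ whose support generates a Zariski dense group, and
\begin{equation}\label{eq:excess}
\lim_{k\to\infty}H(w_k)/k>\sum_{i<j}(\lambda_i-\lambda_j).
\end{equation}
These assumptions then hold for $\check\mu$ as well. Our goal is to transfer estimates from $\sigma$ to $\nu$.

\begin{proposition}\label{prop:full}
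For all $A,\beta>0$, there is $\beta'>0$ such that the following holds for small $r$. If $F\colon\F\to[0,\infty)$ satisfies $\int F\,d\sigma\leq r^\beta$ and $|F(\zeta)-F(\zeta')|\leq r^{-A}d(\zeta,\zeta')^\beta$, then $\nu(F>r^{\beta/2})\leq r^{\beta'}$.
\end{proposition}

We use nested random partitions $\QQ_0,\QQ_1,\ldots$ of $G$ with three properties: the cells of $\QQ_t$ have diameter at most $2^{-t}$; a ball of radius $2^{-t}$ meets at most $C$ of them; and $\QQ_t$ separates $x$ from $y$ with probability at most $C2^td(x,y)$. To construct them, successively remove balls of a small random radius around the points of a net, and refine each piece by a randomly translated dyadic grid in exponential coordinates. Entropies are computed with the partitions fixed. Inside $H$ and $I$, the symbol $\QQ_t$ means the cell containing $w_k$.

\begin{lemma}\label{lem:information}
We have $I(w_k;\xi\mid\QQ_0)=o(k)$, uniformly in the partitions.
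\end{lemma}
\begin{proof}
Let $\zeta$ be an independent flag with law $\sigma$, and put $\xi'=w_k\zeta$. By the chain rule,
\[I(w_k;\xi)=kI(g_1;\xi)\qquad\text{and}\qquad I(w_k;\xi')=\sum_{j=1}^kI(g_1;w_j\zeta).\]
The pair $(g_1,w_j\zeta)$ converges in law to $(g_1,\xi)$, and mutual information is lower semicontinuous. Hence, $I(w_k;\xi)\leq I(w_k;\xi')+o(k)$. As $w$ ranges over one cell of $\QQ_0$, the measures $w\sigma$ have bounded ratios, so $I(w_k;\xi'\mid\QQ_0)=O(1)$. It follows that
\[I(w_k;\xi\mid\QQ_0)\leq I(\QQ_0;\xi')-I(\QQ_0;\xi)+o(k)\leq I(w_k;\xi'\mid\xi)+o(k).\]
The last mutual information is at most the expected relative entropy of $w_k\sigma$ with respect to $o_\xi e^{k\lambda}\sigma$, since the latter measure depends only on $\xi$. This is at most $C\,\EE\log\norm{e^{-k\lambda}o_\xi^{-1}w_k}$, which is $o(k)$ by (F1).
\end{proof}

For $\gamma\in G$ and an integer $s\geq0$, let
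\[|\gamma|_s=\sup\bigl\{|\nu(f\circ\gamma)-\nu(f)|:\ |f|\leq1,\ \mathrm{Lip}(f)\leq2^s\bigr\}.\]

\begin{lemma}\label{lem:invariance}
There are functions $E_{k,s}\geq0$ on the support of $w_k$ such that $\sum_{s\leq k}\EE[E_{k,s}(w_k)]=o(k)$ and
\[|w^{-1}w'|_s\leq E_{k,s}(w)+E_{k,s}(w')\qquad\text{whenever }d(w,w')\leq2^{-s}.\]
\end{lemma}
\begin{proof}
Fix an integer $a$. Let $\nu_t^w$ be the law of $\xi$ given that $w_k$ lies in the same cell of $\QQ_t$ as $w$. For $s\geq a$, let $T_s(w)=\norm{\nu_{s+a}^w-\nu_{s-a}^w}_1$. The chain rule, Pinsker's inequality, and Lemma~\ref{lem:information} give $\sum_s\EE[T_s(w_k)^2]=o(k)$. Therefore, $\sum_{a\leq s\leq k}\EE[T_s(w_k)]=o(k)$.

Suppose $d(w,w')\leq2^{-s}$, and let $f$ be as in the definition of $|\cdot|_s$. Up to errors $O(2^{-a})$, the integrals of $f\circ w^{-1}$ against $\nu_{s+a}^w$ and $\nu_{s+a}^{w'}$ are $\nu(f)$ and $\nu(f\circ w^{-1}w')$. With probability $1-O(2^{-a})$ over the partitions, $\nu_{s-a}^w=\nu_{s-a}^{w'}$. Thus, the desired inequality holds if $E_{k,s}$ is $C2^{-a}$ plus the average of $T_s$ over the partitions. Put $E_{k,s}=1$ for $s<a$, and let $a$ tend to infinity sufficiently slowly with $k$.
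\end{proof}

\begin{lemma}\label{lem:scales}
There is $c_1>0$ such that, for each $\epsilon>0$, the integers $s$ with the following property have density $1$. For every linear form $\varphi$ of norm $1$ on $\g$, some $X\in\g$ satisfies
\[\norm X\leq2^{-s},\qquad|\varphi(X)|\geq c_12^{-s},\qquad|e^X|_s\leq\epsilon.\]
\end{lemma}
\begin{proof}
The constants in this proof do not depend on $\epsilon$. We first find close pairs. By (F2) and the formula for Haar measure in terms of singular values, $H(\QQ_0)\leq k\sum_{i<j}(\lambda_i-\lambda_j)+o(k)$. Since the matrices are rational, distinct values of $w_k$ are at distance at least $e^{-Ck}$. Hence, \eqref{eq:excess} gives
\[\sum_{t\leq Ck}H(\QQ_{t+1}\mid\QQ_t)\geq ck.\]
Each summand is bounded. Consequently, there is $c_2>0$ such that, for any fixed $a$ and all large $k$, there is a set $\mathcal T\subseteq[c_2k,Ck]$ of at least $c_2k$ integers $t$ with $H(\QQ_{t+a}\mid\QQ_t)\geq c_2a$. For $t\in\mathcal T$, let $w,w'$ be copies of $w_k$ that are conditionally independent given a common cell of $\QQ_t$. Then
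\[c_2a\leq H(\text{cell of $w$ in }\QQ_{t+a}\mid w')\leq C+Ca\,\PP[d(w,w')>2^{-t-a}].\]
Fix a large $a$. With probability at least $c$, we then have $w^{-1}w'=e^X$ with $c2^{-t}\leq\norm X\leq C2^{-t}$.

Next, let $(u_j)$ be an independent copy of $(w_j)$. Put $R_j=\norm{\Ad(u_j^{-1})}$ and $X_j=\Ad(u_j^{-1})X$, so that $(wu_j)^{-1}(w'u_j)=e^{X_j}$. The sequence $\log R_j$ has bounded increments and grows at a positive linear rate. By (F4) and compactness of the unit sphere of $\g$, with conditional probability at least $1/2$ we have $\norm{X_j}\geq cR_j\norm X$ for all $j$.

Fix $s\leq c_2k/2$ and $\varphi$. Stop when $R_j$ first exceeds $2^{t-s-b}$, where $b$ is a large constant. Since the adjoint representation is irreducible, a bounded number of further steps makes $|\varphi(X_j)|\geq c\norm{X_j}$ with probability at least $c$, uniformly in $\varphi$ and in the stopped vector. Altogether, with probability at least $c$, there is $j\leq Ck$ with
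\[|\log_2R_j-t+s|\leq C,\qquad\norm{X_j}\leq2^{-s},\qquad|\varphi(X_j)|\geq c_12^{-s}.\]
This defines $c_1$.

Suppose $s$ fails the property in the lemma, and choose $\varphi$ witnessing the failure. Then $|e^{X_j}|_s>\epsilon$ on the event just described. Both $(w,u_j)$ and $(w',u_j)$ have the law of $(w_k,u_j)$, so Lemma~\ref{lem:invariance} yields
\[c\epsilon\leq2\sum_{j\leq Ck}\EE\bigl[E_{k+j,s}(w_ku_j);\ |\log_2R_j-t+s|\leq C\bigr].\]
Summing over $t\in\mathcal T$ gives $c\epsilon k\leq\sum_{j\leq Ck}\EE[E_{k+j,s}(w_{k+j})]$. The sum of the right side over all $s\leq k$ is $o(k^2)$. Hence, only $o(k)$ integers $s\leq c_2k/2$ fail.
\end{proof}

Let $d_0=\dim\F$. Choose nested partitions $\D_s$ of $\F$ whose cells have diameter $O(2^{-s})$ and $\sigma$-measure comparable to $2^{-sd_0}$.

\begin{lemma}\label{lem:entropy}
As $s\to\infty$, we have $H_\nu(\D_s)=sd_0\log2-o(s)$.
\end{lemma}
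\begin{proof}
Fix a large integer $b$. Put $R=b2^b$ and $\epsilon=1/(bR)$, and let $s$ be a large integer with the property in Lemma~\ref{lem:scales}. By choosing linear forms successively, we find $X_1,\ldots,X_D$ with $|e^{X_l}|_s\leq\epsilon$ such that the vectors $2^sX_l$ form a uniformly well-conditioned basis of $\g$. Every $\gamma\in\mathcal B(R2^{-s})$ is within $C2^{-s}$ of a product $\gamma'$ of $O(R)$ factors $e^{\pm X_l}$, and telescoping gives $|\gamma'|_s\leq CR\epsilon$. By Kantorovich duality, $\nu$ and $\gamma\nu$ can be coupled so as to be within $C2^{-s}$ with probability $1-O(1/b)$.

Choose $\gamma\in\mathrm{SO}(n)$ with density proportional to $\exp(-2^{s-b}d'(\gamma,1))$, where $d'$ is a bi-invariant metric. Then $\gamma\in\mathcal B(R2^{-s})$ with probability $1-O(1/b)$, so $\nu$ admits such a coupling with $\nu'=\EE[\gamma\nu]$. The density of $\nu'$ varies by a bounded factor on each cell of $\D_{s-b}$. Any conditional entropy of $\D_s$ given $\D_{s-b}$ is $O(b)$, so
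\[H_\nu(\D_s\mid\D_{s-b})\geq H_{\nu'}(\D_s\mid\D_{s-b})-C\geq bd_0\log2-C,\]
with $C$ independent of $b$. Sum over $s$ in a set of density $1$, and then let $b\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:full}]
Let $\phi$ be the density of $\EE[w_k\sigma]$ with respect to $\sigma$. The function $\log\phi$ has Lipschitz constant at most $e^{Ck}$, so it varies by $O(1)$ on the cells of $\D_s$ for some $s$ proportional to $k$. By Jensen's inequality and Lemma~\ref{lem:entropy},
\[\int\log\phi\,d\nu\leq\sum_{Q\in\D_s}\nu(Q)\log\frac{\nu(Q)}{\sigma(Q)}+O(1)=o(k).\]
Given $\epsilon>0$, fix $k$ so that this integral is at most $\epsilon k$.

Let $\zeta_0$ have law $\sigma$, and obtain $\zeta_{j+1}$ from $\zeta_j$ by applying an independent copy of $w_k$. Induction on $J$ shows that, for every Borel set $E$,
\[\EE\Bigl[\prod_{j=1}^J\phi(\zeta_j)^{-1};\ \zeta_J\in E\Bigr]=\sigma(E).\]
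By (F2), $\EE[\log\phi(\zeta_{j+l})\mid\zeta_j]$ tends uniformly to $\int\log\phi\,d\nu$ as $l\to\infty$. Applying Azuma's inequality along the residue classes modulo a large $l$, we find that $\prod_{j\leq J}\phi(\zeta_j)\leq e^{2\epsilon kJ}$ with probability $1-O(e^{-cJ})$. Thus,
\[\PP[F(\zeta_J)>r^{\beta/2}/2]\leq2r^{\beta/2}e^{2\epsilon kJ}+O(e^{-cJ}).\]
Again by (F2), $\zeta_J$ can be coupled with a flag of law $\nu$ so that their distance is at most $e^{-c_0kJ}$ with probability $1-O(e^{-cJ})$. Here $c_0$ depends only on $\mu$. Take the least $J$ with $e^{-c_0kJ}\leq r^{1+A/\beta}$. The result follows if $\epsilon$ was chosen small enough in terms of $A$, $\beta$, and $c_0$.
\end{proof}

\section{Cancellation}\label{sec:cancel}

In this section, $\A$ is admissible, $\mu$ has full support in $\A^m$, and $h(\mu)>\Lambda(\mu)$. By Lemma~\ref{lem:classes}, Proposition~\ref{prop:full} applies both to $\nu$ and to the stationary measure $\check\nu$ of $\check\mu$.

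\subsection{Projections to Circles}
Fix $1\leq i<n$, and put $q=n-i$. A \emph{$q$-circle} is the set of flags obtained from one flag by varying its $q$-dimensional subspace. Each $q$-circle is a projective line of length $\pi$. The $q$-circles partition $\F$, and the conditional measures of $\sigma$ on them are uniform.

For a $q$-circle $L$ and a flag $\xi$, let $A_L(\xi)=\max_{\eta\in L}|\xi_i\wedge\eta_q|$. If $A_L(\xi)>0$, then exactly one $\eta\in L$ satisfies $\xi_i\wedge\eta_q=0$; call it $\pi_L(\xi)$. We have
\begin{equation}\label{eq:projection}
\pi_{gL}(g\xi)=g\pi_L(\xi)\qquad\text{and}\qquad|\xi_i\wedge\eta_q|\leq d(\eta,\pi_L(\xi))\quad(\eta\in L).
\end{equation}
The derivative of $\pi_L$ is $O(1/A_L)$, and $\nu(A_L\leq r)\leq Cr^c$ by (F3).

Let $\psi_r(t)=r^{-1}\max\{0,1-|t|/r\}$. For $\eta$ in the $q$-circle $L$, put
\[F_r(\eta)=\int\psi_r\bigl(d(\eta,\pi_L(\xi))\bigr)\,d\nu(\xi).\]
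This depends only on $(\eta_{q-1},\eta_q,\eta_{q+1})$, and its integral over each $q$-circle is $1$. The preceding estimates give
\begin{equation}\label{eq:holder}
|F_r(\eta)-F_r(\eta')|\leq Cr^{-2}d(\eta,\eta')^c.
\end{equation}
Indeed, write $\eta'=o\eta$ with $o$ a small rotation, move $o$ onto $\xi$ using \eqref{eq:projection}, and discard the flags with $A_L(\xi)\leq d(\eta,\eta')^{1/2}$. The bound \eqref{eq:holder} remains true if $\nu$ is replaced by any smaller measure.

\begin{lemma}\label{lem:projection}
For every $q$-circle $L$, we have $\int_L|F_r-F_{2r}|\leq Cr^c$, with $c$ and $C$ independent of $L$.
\end{lemma}
\begin{proof}
Taking inverse transposes of matrices and orthogonal complements of subspaces exchanges $i$ and $q$. Since $n\geq3$, we may assume $q\geq2$.

The integral equals $\int f\circ\pi_L\,d\nu$, where $f$ is the convolution on $L$ of $\psi_r-\psi_{2r}$ with a function bounded by $1$. Thus, $|f|\leq2$, $\mathrm{Lip}(f)\leq C/r$, and the integral of $f$ over any arc is $O(r)$. Let $l=\lfloor\theta\log(1/r)\rfloor$, where $\theta>0$ is a small constant. By stationarity, we must bound $\int\Phi\,d\nu$, where
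\[\Phi(\zeta)=\EE[f(\pi_L(w_l\zeta))].\]

We first bound $\int\Phi^2\,d\sigma$. Let $w,w'$ be independent copies of $w_l$. Let $U$ and $U'$ be the $(q-1)$-dimensional subspaces belonging to the circles $w^{-1}L$ and $L'=w'^{-1}L$. By (F3) for $\check\mu$, except with probability $O(e^{-cl})$, some unit vector $y\in U$ is at distance at least $e^{-l}$ from $U'$. Fix such $w,w',y$.

For $\zeta$ with law $\sigma$, we can write $\zeta_i=\zeta_{i-1}+\R(v+ty)$, where $v\in y^\perp$ and $t\in\R$ are standard Gaussians independent of each other and of $\zeta_{i-1}$. Since $y\in U$, the point $\pi_L(w\zeta)$ does not depend on $t$. The point $\pi_{L'}(\zeta)$ is a projective image of the direction of $v+ty$ in the plane $\R^n/(U'+\zeta_{i-1})$. Except with probability $O(e^{-cl})$ over $(\zeta_{i-1},v)$, the following hold:
\begin{itemize}
\item the wedge of $\zeta_{i-1}$ with the $(q+1)$-dimensional subspace of $L'$ has norm at least $e^{-l}$;
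\item $\norm v\leq e^l$, and the images of $v$ and $y$ in this plane span area at least $e^{-3l}$.
\end{itemize}
In that case, $t\mapsto\pi_L(w'\zeta)$ is a projective map with condition number at most $e^{Cl}$. It carries the Gaussian law to a density on $L$ whose maximum and total variation are at most $e^{Cl}$. Integrating by parts, the mean of $f(\pi_L(w'\zeta))$ over $t$ is $O(re^{Cl})$. Therefore, if $\theta$ is small,
\[\int\Phi^2\,d\sigma\leq Ce^{-cl}+Cre^{Cl}\leq Cr^{c}.\]

Finally, multiply $f\circ\pi_L$ by $\min\{1,A_L/r\}$ in the definition of $\Phi$. This changes $\Phi$ by $O(r^c)$ in $L^1(\nu)$ and by $O(e^{Cl}r^c)$ in $L^1(\sigma)$, where now $c$ is independent of $\theta$. The new function is bounded by $2$ and has Lipschitz constant at most $r^{-C}$. Apply Proposition~\ref{prop:full} to its absolute value.
\end{proof}

\begin{lemma}\label{lem:overlap}
There are $u\in\Sigma$ and a set of flags $\eta$ of positive $\check\nu$-measure on which $F_r(u^{-1}\eta)\geq1/8$ for all sufficiently small powers $r$ of $1/2$.
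\end{lemma}
\begin{proof}
In this proof, $r$ ranges over powers of $1/2$. By Lemma~\ref{lem:projection}, the restrictions of the functions $F_r$ to $q$-circles form a uniformly integrable family. Each has integral $1>\pi/6$, so the set $\{F_r\geq1/6\}$ has length at least $c_0$ in every $q$-circle, with $c_0>0$ independent of $r$.

Let $\rho\in\Sigma$ be an $i$-rotation. Write $\R^n=V_+\oplus\Pi\oplus V_-$, where $\Pi$ is the plane of the nonreal eigenvalues and $V_+$ and $V_-$ correspond to the eigenvalues of larger and smaller modulus. Let $\mathcal O$ be the set of flags with
\[\eta_{q-1}\cap(V_+\oplus\Pi)=0\qquad\text{and}\qquad\eta_{q+1}\cap V_+=0.\]
It is an open union of $q$-circles, and $\check\nu(\mathcal O)=1$ by (F3). For $\eta\in\mathcal O$, the plane $\eta_{q+1}\cap(V_+\oplus\Pi)$ projects isomorphically onto both $\Pi$ and $\eta_{q+1}/\eta_{q-1}$. This identifies the $q$-circle of $\eta$ with $\mathrm P(\Pi)$. In these coordinates, $\rho^{-j}$ contracts $(\eta_{q-1},\eta_{q+1})$ toward $(V_-,V_-\oplus\Pi)$, while $\rho^{-1}$ acts on $\mathrm P(\Pi)$ by a projective conjugate of an irrational rotation. So on any compact subset of $\mathcal O$, uniformly in $j$, the map $\rho^{-j}$ is Lipschitz on triples $(\eta_{q-1},\eta_q,\eta_{q+1})$ and bi-Lipschitz on each $q$-circle.

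Fix a compact set $K\subseteq\mathcal O$ with $\check\nu(K)\geq1/2$. Apply Proposition~\ref{prop:full} to $|F_r-F_{2r}|\circ\rho^{-j}$ times a Lipschitz cutoff that equals $1$ on $K$ and has compact support in $\mathcal O$. Its hypotheses follow from Lemma~\ref{lem:projection} and \eqref{eq:holder}. For small $r$, uniformly in $j$, we obtain
\begin{equation}\label{eq:stable}
\check\nu\{\eta\in K:|F_r-F_{2r}|(\rho^{-j}\eta)>r^c\}\leq r^c.
\end{equation}

Now fix a small $r_0$. The function $F_{r_0}$ is continuous, and irrational rotations equidistribute. Hence, for each $\eta\in K$, the integers $j$ with $F_{r_0}(\rho^{-j}\eta)\geq1/7$ have lower density at least some $c_3>0$ independent of $r_0$ and $\eta$. For some $j$, this inequality therefore holds on a subset of $K$ of $\check\nu$-measure at least $c_3/3$. If $r_0$ is small enough, summing \eqref{eq:stable} over $r<r_0$ proves the lemma with $u=\rho^j$.
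\end{proof}

\subsection{Averaging the Exponents}

\begin{proposition}\label{prop:cancel}
Let $t=(\lambda_i-\lambda_{i+1})/m$. For every $\epsilon>0$, there is a measure $\mu'$ on the words of some fixed length with
\[h(\mu')\geq h(\mu)-t/2-\epsilon\qquad\text{and}\qquad\Lambda(\mu')\leq\Lambda(\mu)-t+\epsilon.\]
\end{proposition}
\begin{proof}
Put $\alpha=\lambda_i-\lambda_{i+1}$. Let $k$ be large, and let $r$ be a power of $1/2$ comparable to $e^{-\alpha k}$. Let $w,w'$ be copies of $w_k$, and put $\xi=w\xi^0$ and $\eta=w'^{-1}\eta^0$. Here $\xi^0$ and $\eta^0$ have laws $\nu$ and $\check\nu$, and $w,w',\xi^0,\eta^0$ are independent. Call $(w,\xi^0)$ or $(w'^{-1},\eta^0)$ \emph{typical} if it satisfies the conclusion of (F2) for $\mu$ or $\check\mu$, respectively.

Let $F_r^*$ be the contribution to $F_r$ from the atypical pairs $(w,\xi^0)$. It satisfies \eqref{eq:holder}, and $\int F_r^*\,d\sigma=O(e^{-ck})$. Take $u$ from Lemma~\ref{lem:overlap}. By Proposition~\ref{prop:full}, $F_r^*(u^{-1}\eta)\to0$ in probability. Thus, with probability bounded away from $0$, the pair $(w'^{-1},\eta^0)$ is typical and $(F_r-F_r^*)(u^{-1}\eta)\geq1/9$. Using \eqref{eq:projection}, we conclude that with probability at least $cr$, both pairs are typical and $|u\xi_i\wedge\eta_q|\leq Cr$.

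For typical pairs, up to errors of relative size $e^{(-\alpha+O(\epsilon))k}$, the operator $\wedge^iw$ has rank one with image spanned by $\xi_i$, and $\wedge^iw'$ has rank one with kernel $\{v:v\wedge\eta_q=0\}$. Hence, with probability at least $cr$, the word $W=w'uw$ satisfies
\[\log\norm{\wedge^iW}\leq(2\omega_i-\alpha+O(\epsilon))k,\qquad\log\norm{\wedge^jW}\leq(2\omega_j+O(\epsilon))k\quad(j\neq i).\]
Let $\mu'$ be the law of $W$ conditioned on these inequalities. The length of $W$ is $2km+O(1)$, so \eqref{eq:omega} gives $\Lambda(\mu')\leq\Lambda(\mu)-t+O(\epsilon)$. By Lemma~\ref{lem:classes}, $\mu'$ gives mass at most $e^{-2kmh(\mu)}/(cr)$ to each class, so $h(\mu')\geq h(\mu)-t/2-o(1)$. As $\epsilon$ was arbitrary, the proof is complete.
\end{proof}

\begin{corollary}\label{cor:flat}
For every $\epsilon>0$, there is a measure $\mu'$ on the words of some fixed length with $\Lambda(\mu')<\epsilon$ and $h(\mu')>h(\mu)-\Lambda(\mu)/2-\epsilon$.
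\end{corollary}
\begin{proof}
Apply Proposition~\ref{prop:cancel} repeatedly with small summable errors, always choosing the largest gap, so that $t\geq\Lambda/n^3$. The inequality $h>\Lambda$ persists, and $\Lambda$ tends to $0$. Up to the errors, the values of $t$ sum to at most $\Lambda(\mu)$.
\end{proof}

\section{Density}\label{sec:density}

We keep the assumptions of Theorem~\ref{thm:criterion} and view $\Sigma$ inside $G$.

\begin{lemma}\label{lem:minimal}
Every $\Sigma$-orbit in $\F$ is dense.
\end{lemma}
\begin{proof}
Let $Z$ be a minimal nonempty closed set with $\Sigma Z\subseteq Z$. Let $\rho$ be an $i$-rotation, with $V_+,\Pi,V_-$ as above. Write $\rho=R\rho_0=\rho_0R$, where $R$ rotates $\Pi$ and fixes $V_+\oplus V_-$, and $\rho_0$ has positive eigenvalues. For every flag $\zeta$, the sequence $\rho_0^j\zeta$ has a limit $\zeta^\infty$. By (A1), we can choose $\zeta\in Z$ so that $\zeta^\infty_{i-1}=V_+$ and $\zeta^\infty_{i+1}=V_+\oplus\Pi$. Then $\rho^j\zeta$ accumulates on the whole $i$-circle of $\zeta^\infty$.

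The union of the $i$-circles contained in $Z$ is thus nonempty. It is also closed and invariant, so it equals $Z$. This holds for every $i$. Any two flags are connected by changing one subspace at a time, so $Z=\F$.
\end{proof}

\begin{lemma}\label{lem:ball}
For every $\epsilon>0$ and every sufficiently small $\delta$, there is $g\in G$ with $\norm g\leq\delta^{-\epsilon}$ such that each point of $g\mathcal B(\delta^\epsilon)$ is within $\delta$ of $\Sigma$.
\end{lemma}
\begin{proof}
Let $\Sigma(R)=\{w\in\Sigma:\norm w\leq R\}$. Distinct products of $l$ letters are at distance at least $e^{-Cl}$, where $C$ depends only on $\A$. Apply Lemma~\ref{lem:classes} and (F2) to the measures from Corollary~\ref{cor:flat}. We obtain $\kappa>0$ such that, for every $\epsilon>0$ and all sufficiently small $r$,
\begin{equation}\label{eq:many}
\NN(\Sigma(r^{-\epsilon}),r)\geq r^{-\kappa}.
\end{equation}
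The set $\{\norm g\leq R\}$ is covered by $O(R^C)$ unit balls, so the group $\Gamma$ generated by $\Sigma$ is not discrete. By (A1), the Lie algebra of its closure is an ideal of $\g$. Hence, $\overline\Gamma\supseteq G^\circ$.

With $U$ as in Theorem~\ref{thm:product}, fix a finite set $T\subseteq\Gamma\cap U$ that acts irreducibly on $\g$. A proper closed connected subgroup of $G^\circ$ preserves a nonzero proper subspace of $\g$. By compactness of the Grassmannians, there is therefore $c>0$ such that $T$ does not lie within $c$ of any such subgroup.

We claim that, for every $\epsilon\in(0,1)$ and all small $\delta$,
\begin{equation}\label{eq:large}
\NN(\Sigma(\delta^{-\epsilon}),\delta)\geq\delta^{-D+\epsilon}.
\end{equation}
Suppose this fails. Let $J>1/\epsilon$ be a large integer, and put $A_j=\Sigma(\delta^{-3^{j-J}/J})$ for $0\leq j\leq J$. Since $A_j^3\subseteq A_{j+1}$, one of these sets $A$ satisfies $\NN(A^3,\delta)\leq\delta^{-D/J}\NN(A,\delta)$. All translations involved have Lipschitz constant $\delta^{-O(1/J)}$. The Ruzsa triangle inequality for covering numbers (see \cite{Tao}) thus gives
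\[\NN((A\cup A^{-1})^l,\delta)\leq\delta^{-C_l/J}\NN(A,\delta)\]
for each fixed $l$. Choose $l\geq2$ so that each element of $T$ is a product of at most $l$ letters and their inverses. Put $A'=(A\cup A^{-1})^l\cap U$, so that $T\subseteq A'$. The pigeonhole principle gives $\NN(A',r)\geq\delta^{C/J}\NN(A,r)$, and \eqref{eq:many} gives $\NN(A,r)\geq c_Jr^{-\kappa}$ for $r\geq\delta$. If $J$ is large and $\delta$ is small, $A'$ contradicts Theorem~\ref{thm:product} with $s=D-\epsilon/2$. This proves \eqref{eq:large}.

By \eqref{eq:large} and the pigeonhole principle, there are $g\in\Sigma(\delta^{-\epsilon})$ and a set $Y\subseteq g^{-1}\Sigma$ such that the three sets $g^{-2}Yg^2$, $g^{-1}Yg$, and $Y$ lie in $\mathcal B(1)$ and have $\delta$-neighborhoods of Haar measure at least $\delta^{C\epsilon}$. Let $\phi_1,\phi_2,\phi_3$ be the uniform densities on these neighborhoods, and let $\Phi=\phi_1*\phi_2*\phi_3$. Every point where $\Phi>0$ is within $C\delta$ of $g^{-3}\Sigma$.

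For $y$ near $1$, put $F(x)=\phi_3(xy)-\phi_3(x)$. Then $\norm{\chi_r*F}_2\leq\delta^{-C\epsilon}r^{-C}d(y,1)$. Apply Theorem~\ref{thm:mixing} with $r$ a small power of $d(y,1)$ to get
\[|\Phi(xy)-\Phi(x)|\leq\norm{\phi_1}_2\norm{\phi_2*F}_2\leq\delta^{-C\epsilon}d(y,1)^c.\]
The maximum of $\Phi$ is at least $c$, so $\Phi>0$ on a ball of radius $\delta^{C\epsilon}$ centered in $\mathcal B(4)$. The constants in these exponents do not depend on $\epsilon$, so the lemma follows after adjusting $\epsilon$ and $\delta$.
\end{proof}

\begin{lemma}\label{lem:shrink}
For every flag $\xi$, there is $w\in\Sigma$ with $\norm{(\wedge^lw)\xi_l}<1$ for all $1\leq l<n$.
\end{lemma}
\begin{proof}
Fix a small $\epsilon$ and then a small $\delta_1$, and put $\delta_{j+1}=\delta_j^2$. Let $\gamma_j$ be the element given by Lemma~\ref{lem:ball} for $\delta_j$. Put $f_j=\gamma_j\cdots\gamma_1$, so that $\norm{f_j}\leq\delta_j^{-2\epsilon}$.

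We claim that each point of $f_j\mathcal B(\delta_1^\epsilon)$ is within $\delta_j^{1/2}$ of $\Sigma$. This is clear for $j=1$. Suppose $f_jy$ is within $\delta_j^{1/2}$ of $s\in\Sigma$. Then $f_jy=zs$ with $d(z,1)\leq\delta_j^{1/2-C\epsilon}\leq\delta_{j+1}^\epsilon$. Thus, $\gamma_{j+1}z$ is within $\delta_{j+1}$ of some $s'\in\Sigma$, and $f_{j+1}y$ is within $\delta_j^{-C\epsilon}\delta_{j+1}\leq\delta_{j+1}^{1/2}$ of $s's$. The claim follows by induction.

Choose $a\in\Sigma$ whose eigenvalues have distinct moduli. Let $\zeta$ be the flag spanned by its eigenvectors in increasing order of modulus. By Lemma~\ref{lem:minimal}, for each $j$ we can find $u$ in a fixed finite subset of $\Sigma$ and $y\in\mathcal B(\delta_1^\epsilon)$ with $yu\xi=f_j^{-1}\zeta$. The claim provides $s\in\Sigma$ with $\norm s\leq C\delta_j^{-2\epsilon}$ and $d(su\xi,\zeta)\leq\delta_j^{1/4}$. For every $M$,
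\[\norm{(\wedge^l(a^Msu))\xi_l}\leq C'\delta_j^{-2n\epsilon}\bigl(e^{-cM}+e^{CM}\delta_j^{1/4}\bigr),\]
where $c$ and $C$ depend only on $a$, and $C'$ is independent of $j$. Take $M=\lfloor\log(1/\delta_j)/(8C)\rfloor$. If $\epsilon$ was chosen small enough in terms of $a$, the right side tends to $0$ as $j\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
For $x\in G$, let $\varkappa(x)\in\R^n$ list the logarithms of its singular values in decreasing order. We claim that there are $R,c>0$ such that whenever $|\varkappa(x)|>R$, some $w\in\Sigma$ satisfies $|\varkappa(wx)|\leq|\varkappa(x)|-c$.

If not, there is a sequence $x_j\to\infty$ with $|\varkappa(wx_j)|>|\varkappa(x_j)|-1/j$ for all $w\in\Sigma$. Pass to a subsequence along which $\varkappa(x_j)/|\varkappa(x_j)|$ tends to a vector $\theta$ and the flag of left singular vectors of $x_j$ tends to a flag $\xi$. Take $w$ from Lemma~\ref{lem:shrink}. The vectors $\varkappa(wx_j)-\varkappa(x_j)$ are bounded. If $\theta_l>\theta_{l+1}$, the sum of their first $l$ coordinates tends to $\log\norm{(\wedge^lw)\xi_l}$. Summation by parts gives
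\[|\varkappa(wx_j)|-|\varkappa(x_j)|\longrightarrow\sum_{l=1}^{n-1}(\theta_l-\theta_{l+1})\log\norm{(\wedge^lw)\xi_l}<0,\]
a contradiction.

By the claim, every set $\Sigma x$ meets the compact set $\{|\varkappa|\leq R\}$. Given $v\in\Sigma$, we can therefore construct a bounded sequence with $y_{j+1}\in\Sigma vy_j$. The elements $y_{j'}y_j^{-1}$ with $j'>j$ lie in $\Sigma v$, and some of them are arbitrarily close to $1$. Hence, $v^{-1}\in\overline\Sigma$. It follows that $\overline\Sigma=\overline\Gamma$, and we saw in the proof of Lemma~\ref{lem:ball} that $\overline\Gamma\supseteq G^\circ$.
\end{proof}

\section{Explicit Computations}\label{sec:explicit}

Let $(N,p)$ be $(5,5)$, $(6,5)$, or $(7,7)$. Identify $V_N$ with $\R^n$ by a basis of $V_N\cap\Z^N$, and put
\[\A_N=\{P_\pi B:\pi\in\Sym_N,\ \pi^{-1}(p)\leq p\}.\]
The condition on $\pi$ is vacuous unless $N=6$. With the convention $y_{N+1}=0$, we have
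\begin{equation}\label{eq:B}
(Bx)_j=\sum_{k\geq j}\frac{x_k}k,\qquad(B^{-1}y)_k=k(y_k-y_{k+1}).
\end{equation}
The eigenvalues of $B$ on $V_N$ are $1/2,\ldots,1/N$.

\subsection{Admissibility}

\begin{lemma}\label{lem:admissible}
The sets $\A_5$, $\A_6$, and $\A_7$ are admissible.
\end{lemma}
\begin{proof}
(A1). The Zariski closure of the semigroup is a group containing $B$ and every $P_\pi$. Let $\mathfrak h$ be its complex Lie algebra. The prime $p$ divides exactly one of $2,\ldots,N$, so no multiplicative relation among the eigenvalues of $B$ involves $1/p$. Hence, $\mathfrak h$ contains the rank-one spectral projection $E=v\otimes f$ for this eigenvalue.

The group $\Sym_N$ normalizes $\mathfrak h$ and acts irreducibly. So $V_N\otimes\mathbb C$ is a sum of irreducible $\mathfrak h$-modules whose isotypic components are permuted transitively. There are fewer than $N$ components, so the alternating group fixes each one. That group also acts irreducibly, so there is only one component. Its multiplicity is one because $E$ has rank one. Thus, $\mathfrak h$ is irreducible.

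Decomposing $\mathfrak h$ into eigenspaces of $\operatorname{ad}E$ shows that $\{x:x\otimes f\in\mathfrak h\}$ is an invariant subspace. It is nonzero, so it is the whole space. Dually, $\mathfrak h$ contains every $v\otimes f'$. Taking brackets gives $\mathfrak h=\mathfrak{gl}_n$.

(A2). Let $\pi$ be the cycle $i\mapsto i+1\mapsto i+2\mapsto i$. By \eqref{eq:B}, the matrix $(P_\pi B)^{-1}$ is block triangular on $\R^N$. Its eigenvalues are the integers in $\{1,\ldots,N\}\setminus\{i,i+1,i+2\}$ and the roots of
\[z^3+i(2i+3)z-i(i+1)(i+2).\]
For the inverse cycle, the cubic is $z(z+i)(z+i+1)-i(i+1)(i+2)$. We use the inverse cycle when $(N,i)=(7,4)$ and the first cycle otherwise. All of these matrices $P_\pi B$ belong to $\A_N$. Each cubic has one real root $z_0$ and a nonreal pair $z,\overline z$, which are located in Table~\ref{table:rotations} by sign changes and the value of $z_0|z|^2$.

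\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|}
\hline
$i$&$N$&cubic&$z_0$&$|z|^2$\\ \hline
$1$&$5,6,7$&$(z-1)(z^2+z+6)$&$1$&$6$\\
$2$&$5,6,7$&$z^3+14z-24$&$(1,2)$&$(12,24)$\\
$3$&$5,6,7$&$z^3+27z-60$&$(1.9,2)$&$(30,32)$\\
$4$&$6$&$z^3+44z-120$&$(2,3)$&$(40,60)$\\
$4$&$7$&$z^3+9z^2+20z-120$&$(2.45,3)$&$(40,49)$\\
$5$&$7$&$z^3+65z-210$&$(2,3)$&$(70,105)$\\ \hline
\end{tabular}
\medskip
\caption{Eigenvalues of the inverses of the $i$-rotations.}\label{table:rotations}
\end{table}

Restricting to $V_N$ removes the eigenvalue $1$. In each case, exactly $i-1$ real eigenvalues are then smaller than $|z|$, and the others are larger. For $i=1$, the number $z/\overline z+\overline z/z=-11/6$ is not an algebraic integer, so $z/\overline z$ is not a root of unity. The other cubics have no integer root and only one real root, so they have Galois group $\Sym_3$. If $z/\overline z$ were a root of unity, then $z/z_0$ would be one too, contrary to $|z|>z_0$.

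(A3). Let $M=\{x\in\Z_p^N:\sum_kx_k=0\}$, and let $\Omega$ be the set of lines spanned by vectors $x\in M$ for which $x_p$ is a unit. By \eqref{eq:B}, $pBx\equiv x_p(e_1+\cdots+e_p)\pmod p$. Hence, every element of $\A_N$ maps $\Omega$ into itself.

Fix such a vector $x$, and let $M'=\{z\in M:z_p=0\}$. The endomorphism of $M=\Z_px\oplus M'$ that equals $pB$ on $x$ and $B$ on $M'$ has determinant $p/N!$, a unit. It is therefore an isometry. Any point of $\Omega$ is spanned by $x+z$ with $z\in M'$, and
\[\norm{pBx\wedge pB(x+z)}_p=p^{-1}\norm{pBx\wedge Bz}_p=p^{-1}\norm{x\wedge z}_p.\]
As permutations are isometries, (A3) follows.
\end{proof}

\subsection{The Lyapunov Exponents}

\begin{lemma}\label{lem:schur}
The uniform measure on $\A_5$ has $\Lambda<\log9$, and the uniform measure on $\A_7$ has $\Lambda<\log480$.
\end{lemma}
\begin{proof}
Give $V_N$ the inner product inherited from $\R^N$. Let $s_j$ be the $j$-th elementary symmetric function of the squared singular values of $B$. Each $\wedge^jV_N$ is an absolutely irreducible representation of $\Sym_N$. By Schur's lemma, for uniform $\pi$ and every $v\in\wedge^jV_N$,
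\[\EE\norm{\wedge^j(BP_\pi)v}^2=s_j\binom nj^{-1}\norm v^2.\]
Iterating this and using Jensen's inequality and \eqref{eq:omega}, we get
\begin{equation}\label{eq:schur}
e^\Lambda\leq s_n^{-(n-1)/2}\prod_{j=1}^{n-1}s_j\binom nj^{-1}.
\end{equation}
The right side is unchanged if $B$ is rescaled or inverted.

The vectors $B(e_k-e_{k+1})$ are orthogonal, with squared norms $1/(k(k+1))$. Put $T_k=k(k+1)/2$. In the resulting orthonormal basis, the Gram matrix of $B^{-1}/\sqrt2$ is tridiagonal, with diagonal entries $2T_k$ and off-diagonal entries $-\sqrt{T_kT_{k+1}}$. We may thus replace $s_j$ in \eqref{eq:schur} by the coefficient of $t^j$ in $Q_n(t)$, where
\[Q_0=1,\qquad Q_1=1+2t,\qquad Q_k=(1+2T_kt)Q_{k-1}-T_{k-1}T_kt^2Q_{k-2}.\]
The recurrence gives $Q_2=1+8t+9t^2$, $Q_3=1+20t+87t^2+72t^3$, and
\begin{align*}
Q_4&=1+40t+427t^2+1332t^3+30^2t^4,\\
Q_5&=1+70t+1477t^2+11142t^3+27810t^4+16200t^5,\\
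Q_6&=1+112t+4102t^2+60576t^3+361269t^4+764640t^5+630^2t^6.
\end{align*}
For $n=4$ and $n=6$, the right side of \eqref{eq:schur} is, respectively,
\[\frac{40\cdot427\cdot1332}{4\cdot6\cdot4\cdot30^3}<9\qquad\text{and}\qquad\frac{112\cdot4102\cdot60576\cdot361269\cdot764640}{6\cdot15\cdot20\cdot15\cdot6\cdot630^5}<480.\qedhere\]
\end{proof}

\subsection{The Entropy}
Suppose $N=p$, and let $\mathbf 1=(1,\ldots,1)$. After one letter is applied, every point of $\Omega$ is spanned by a vector $x=\mathbf 1+pb$ with $b\in\Z_p^N$. We call the reduction of $b$ modulo $p$ the \emph{digit} of the point. It is defined up to adding a constant vector, and points within $p^{-2}$ of each other have the same digit.

By \eqref{eq:B}, the digit of $P_\pi Bx$ is $P_\pi\mathbf b$, whatever $b$ may be, where $\mathbf b_j=-\sum_{k<j}1/k$. Explicitly,
\[\mathbf b=(0,-1,1,-1,0)\quad(p=5),\qquad\mathbf b=(0,6,2,4,2,6,0)\quad(p=7).\]
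No rearrangement of $\mathbf b$ differs from it by a nonzero constant. So the class of a word of length at least $2$ determines its first letter $P_\pi B$ up to replacing $\pi$ by $\pi\tau$, where $\tau$ fixes $\mathbf b$. There are $4$ such permutations $\tau$ when $p=5$ and $8$ when $p=7$. Once the first letter is known, the class of the rest of the word is determined.

\begin{lemma}\label{lem:five}
There are $m$ and a measure $\mu$ on $\A_5^m$ with $h(\mu)>\log33$ and $\Lambda(\mu)<\log9$.
\end{lemma}
\begin{proof}
For $p=5$, the permutations $\tau$ form the group generated by $(1\ 5)$ and $(2\ 4)$. Consider a word $P_\pi Bv$, where $v$ has length at least $2$, and let $x=\mathbf 1+5b$ span a point of $v\Omega$. Suppose a word $P_{\pi\tau}Bv'$ is in the same class and $\tau$ swaps $2$ and $4$. Put $x'=B^{-1}P_\tau Bx$. By \eqref{eq:B}, $x'$ has entries in $\Z_5$, and
\[x'_2=-\tfrac23x_3,\qquad x'_3=-\tfrac32x_2,\qquad x'_5\equiv x_5\pmod{25}.\]
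In particular, $x'$ spans a point of $\Omega$. By (A3), this point is within $5^{-2}$ of $v'\Omega$. Its digit is therefore a rearrangement of $\mathbf b$ plus a constant, so its entries lie among three consecutive residues modulo $5$. The displayed formulas show that its entries in positions $2,3,5$ are
\[(b_3-2,\ b_2+2,\ b_5).\]
These do not lie among three consecutive residues if $(b_2,b_3,b_5)$ is $(-1,0,0)$, $(0,1,0)$, or $(-1,0,-1)$. These triples account for $2+1+2=5$ of the $30$ rearrangements of $\mathbf b$.

Thus, for a uniformly random word of length at least $3$, the class leaves at most $4$ choices for the first letter. With probability at least $1/6$, it leaves at most $2$. By the chain rule, the class of a uniform word of length $m$ has entropy at least
\[m\bigl(\log120-\log4+\tfrac16\log2\bigr)-O(1)=m\log(30\cdot2^{1/6})-O(1).\]
Note that $30\cdot2^{1/6}>33$.

By Lemma~\ref{lem:schur} and (F2), a proportion $1-o(1)$ of the words $w$ of length $m$ satisfy $2\sum_j\log\norm{\wedge^jw}<m\log9$, where $w$ is scaled to have determinant $\pm1$. The other words contribute $o(m)$ to the entropy. So for large $m$, the words satisfying this inequality meet more than $33^m$ classes. Choose one such word from each class they meet, and let $\mu$ be uniform on the chosen words. The bound on $\Lambda(\mu)$ follows from \eqref{eq:omega}.
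\end{proof}

\subsection{Dimensions Five and Six}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First let $n=6$. Each class in $\A_7^m$ contains at most $5040\cdot8^{m-1}$ words. By Lemma~\ref{lem:schur}, for large $m$, the uniform measure $\mu$ on $\A_7^m$ satisfies
\[h(\mu)\geq(1-1/m)\log630>\log480>\Lambda(\mu).\]
Theorem~\ref{thm:criterion} applies by Lemma~\ref{lem:admissible}. Since $\Sigma_7$ contains matrices of negative determinant, its closure is all of $\PGL_6(\R)$.

Now let $n=5$. Apply Corollary~\ref{cor:flat} to $\A_5$ and the measure from Lemma~\ref{lem:five}. For every $\epsilon>0$, we obtain a measure $\mu$ on words over $\A_5$ with
\[\Lambda(\mu)<\epsilon\qquad\text{and}\qquad h(\mu)>\log33-\tfrac12\log9=\log11.\]
Extend each permutation in $\Sym_5$ by fixing $6$. This turns $\mu$ into a measure $\widehat\mu$ on words over $\A_6$. These words preserve $V_5\subseteq V_6$ and act on it as before. The set $\Omega$ for $N=5$ embeds isometrically in the one for $N=6$, so $h(\widehat\mu)=h(\mu)$.

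Each letter has determinant $\pm1/120$ on $V_5$ and acts by $1/6$ on $V_6/V_5$. Per letter, $\widehat\mu$ therefore has four Lyapunov exponents within $\epsilon$ of $-\frac14\log120$ and one equal to $-\log6$. For small $\epsilon$,
\[\Lambda(\widehat\mu)\leq4\log6-\log120+5\epsilon=\log10.8+5\epsilon<h(\widehat\mu).\]
Theorem~\ref{thm:criterion} applies to $\A_6$. As $\PGL_5(\R)$ is connected, $\Sigma_6$ is dense in it.

Finally, suppose $T$ and $T'$ describe two $n$-simplices. If $w\in\Sigma_N$ is close to $T^{-1}T'$ in $\PGL(V_N)$, then the descendant described by $Tw$ is close in shape to the second simplex.
\end{proof}

\section{Concluding Remarks}\label{sec:end}

We have not proved the conjecture for any $n\geq7$. The argument for $n=5$ suggests a route to $n=7$, starting from a sharper count of the classes in $\A_7^m$.

Going much further will probably require a new idea. The entropy per letter is at most $\log N!$, while we expect $\Lambda$ for the uniform measure to grow quadratically in $N$. Corollary~\ref{cor:flat} spends only $\Lambda/2$ of the entropy, and the stronger hypothesis $h>\Lambda$ is needed only for Proposition~\ref{prop:full}. Does Theorem~\ref{thm:criterion} remain true when $h>\Lambda/2$?

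\end{document}
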